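\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bipartite spanning subgraphs of infinite graphs]{Bipartite spanning subgraphs of highly edge-connected infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite $(2k-1)$-edge-connected graph has a $k$-edge-connected bipartite spanning subgraph. We settle the problem of whether some finite edge-connectivity forces such a subgraph in infinite graphs as well: edge-connectivity $2^{10}k^4$ suffices, for graphs of any cardinality. Whether $2k-1$ suffices remains open.

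We also show that every infinitely edge-connected graph has an infinitely edge-connected bipartite spanning subgraph. Both results hold more generally for balanced subgraphs of signed graphs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A $2$-colouring of the vertices of a graph \emph{satisfies} an edge if it gives different colours to its ends. The satisfied edges form a bipartite spanning subgraph. In a finite graph, a colouring that satisfies as many edges as possible satisfies at least half of every cut. Hence, as Thomassen observed~\cite{Thomassen89}, every finite $(2k-1)$-edge-connected graph has a $k$-edge-connected bipartite spanning subgraph. See~\cite{BHKY} for refinements, and~\cite{DelcourtFerber,GutinHaoZhou,Yuster} for work on his conjecture about vertex-connectivity in finite graphs.

Does the observation extend to infinite graphs, if necessary with $2k-1$ replaced by a larger function of~$k$? As far as we know, this question also goes back to Thomassen~\cite{Thomassen89,Thomassen16}, and no such function has been found before.

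The answer cannot be guessed from related theorems. The tree packing theorem fails for infinite graphs, however large a finite edge-connectivity is assumed, by a construction of Aharoni and Thomassen~\cite{AharoniThomassen}. For Nash-Williams' orientation theorem, on the other hand, Thomassen~\cite{Thomassen16} proved that edge-connectivity $8k$ suffices in all graphs; for later work see~\cite{AKP,AMM}. Our problem shares its main difficulty with the unfriendly partition problem~\cite{AMP,BDGS,ShelahMilner}: compactness takes care of the finite cuts, but the satisfied edges of an infinite cut can disappear in the limit.

Our first main result answers the question in the affirmative:

\begin{mainresult}\label{main:finite}
For every integer $k\ge1$, every $2^{10}k^4$-edge-connected graph has a $k$-edge-connected bipartite spanning subgraph.
\end{mainresult}

\noindent There is no restriction on the cardinality, the degrees or the ends of the graph. We do not obtain the bound $2k-1$ of the finite case, and we do not know whether it holds for $k\ge 3$. For infinite edge-connectivity, however, nothing is lost:

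\begin{mainresult}\label{main:infinite}
Every infinitely edge-connected graph has an infinitely edge-connected bipartite spanning subgraph.
\end{mainresult}

Our approach resembles the construction of rayless trees by B\"urger and Kurkofka~\cite{BK}. They work in a contraction minor whose branch sets already have the desired property. There they grow a tree through small subtrees, always attaching the next vertex as low as possible. A small subtree cannot use up an infinite fan, so a dominated ray in the final tree would have offered a lower attachment.

Our argument concerns cuts rather than paths. After a contraction we may assume that no subgraph of the desired kind exists. This allows us to give ordinal heights to the satisfied edges, much as Schmidt~\cite{Schmidt} gave ranks to rayless graphs. Among the infinite cuts along which we may safely exchange the two colours we then take a lowest one. The finitely many edges that we must protect cannot use up this cut. So unless it provides the connection that we are looking for, it offers a lower cut.

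The plan of the paper is the following. Section~\ref{sec:signed} introduces signed graphs and carries out the contraction. In Section~\ref{sec:infinite} we prove Theorem~\ref{main:infinite}, and in Section~\ref{sec:finite} we prove Theorem~\ref{main:finite}.

Graphs may have parallel edges but no loops; loops that arise in a contraction are deleted. For terms not defined here see~\cite{Diestel}. When $G=(V,E)$ is given, we identify a set $B\subseteq E$ with the subgraph $(V,B)$. We write $E[S]$ for the set of edges with both ends in~$S$. A \emph{cut} of a graph $H$ is a set $\delta_H(X)$, possibly empty, that consists of the edges of $H$ with exactly one end in a vertex set~$X$. Note that $\delta_H(X)\sd\delta_H(Y)=\delta_H(X\sd Y)$. We call $H$ \emph{$k$-edge-connected}, for $1\le k\le\aleph_0$, if $|\delta_H(X)|\ge k$ whenever $\emptyset\ne X\subsetneq V(H)$. A graph is \emph{non-trivial} if it has at least two vertices.

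\section{Signed graphs and contraction minors}\label{sec:signed}

\noindent When we contract a bipartite subgraph, we have to remember on which of its sides each of the remaining edges ends. Signed graphs do this for us.

A \emph{signed graph} is a graph $G=(V,E)$ with a map $s\colon E\to\Z_2$. An edge, a path or a cycle is \emph{even} if its signs sum to~$0$, and \emph{odd} otherwise. A \emph{colouring} is a map $\sigma\colon V\to\Z_2$, and it \emph{satisfies} an edge $e=uv$ if $\sigma(u)+\sigma(v)=s(e)$. An edge set or subgraph is \emph{balanced} if some colouring satisfies all its edges. Equivalently, all its cycles are even~\cite{Harary}. In particular, the union of a chain of balanced sets is balanced. If all edges are odd, then the balanced subgraphs are precisely the bipartite ones.

Adding the indicator function $\one_X$ of a vertex set $X$ to a colouring exchanges the satisfied and the unsatisfied edges in $\delta_G(X)$, and affects no other edge. \emph{Switching} by a colouring $\sigma$ replaces the sign of each edge $e=uv$ with $s(e)+\sigma(u)+\sigma(v)$. This does not change which sets are balanced, and it makes the edges satisfied by $\sigma$ even.

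Call a signed graph \emph{$k$-barren} if it has no non-trivial balanced $k$-edge-connected subgraph. Our first lemma shows that only such graphs need to be considered.

\begin{lemma}\label{lem:reduction}
Let $1\le k,\ell\le\aleph_0$, and suppose that no non-trivial countable $\ell$-edge-connected signed graph is $k$-barren. Then every $\ell$-edge-connected signed graph $G$ has a balanced $k$-edge-connected spanning subgraph.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal balanced set $B\subseteq E$ such that all components of $(V,B)$ are $k$-edge-connected. Suppose that there is more than one component. After switching, all edges in $B$ are even. Contracting the components yields a non-trivial $\ell$-edge-connected signed graph~$H$.

The graph $H$ has a non-trivial countable $\ell$-edge-connected subgraph: start with two vertices, and in each of $\omega$ steps add $\ell$ edge-disjoint paths between any two of the vertices obtained so far. By assumption, therefore, $H$ has a non-trivial balanced $k$-edge-connected subgraph~$H'$.

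A colouring of $H$ that satisfies $E(H')$ lifts to a colouring of $G$ that satisfies $B\cup E(H')$. The branch sets of $H'$ form a single component of $B\cup E(H')$. This component is $k$-edge-connected, since each of its non-empty cuts either splits a branch set or is a non-empty cut of~$H'$. This contradicts the maximality of~$B$.
\end{proof}

We need two properties of barren graphs. The first says that they are sparse.

\begin{lemma}\label{lem:sparse}
Let $k$ be finite and let $G$ be $k$-barren. Then every set of $n\ge1$ vertices spans at most $(2k-2)(n-1)$ edges.
\end{lemma}

\begin{proof}
Let $H\subseteq G$ be finite and non-trivial. A colouring that satisfies the largest number of edges of $H$ satisfies at least half of every cut $\delta_H(X)$, since otherwise we could add~$\one_X$. As $G$ is $k$-barren, it follows that $H$ is not $(2k-1)$-edge-connected. So $H$ splits into two non-empty parts with at most $2k-2$ edges between them. By induction, every finite subgraph with $n$ vertices has at most $(2k-2)(n-1)$ edges, and the lemma follows.
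\end{proof}

The second says that an infinite balanced subgraph cannot be highly edge-connected even after finitely many vertices have been identified. For $k=\aleph_0$ we read $2k-1$ as~$\aleph_0$.

\begin{lemma}\label{lem:splitting}
Let $G$ be $k$-barren, let $H\subseteq G$ be balanced, and let $S\subseteq V$ be finite. If $|\delta_H(Z)|\ge 2k-1$ for every non-empty $Z\subseteq V(H)\setminus S$, then $H$ has only finitely many edges.
\end{lemma}

\begin{proof}
Suppose that $H$ has infinitely many edges. Starting with the trivial partition of $V(H)$, we repeatedly split a part into two non-empty sets with fewer than $k$ edges of $H$ between them. This is always possible. Indeed, only finitely many edges run between parts, so some part is non-trivial, and the subgraph that $H$ induces on it is not $k$-edge-connected.

When there are $m$ parts, at least $m-|S|$ of them avoid~$S$. If $k=\aleph_0$, then no part avoids $S$, so $m\le|S|$. If $k$ is finite, then counting the edges between parts gives
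\[(2k-1)(m-|S|)\le 2(k-1)(m-1).\]
Both conclusions fail for large~$m$.
\end{proof}

\section{Infinitely edge-connected graphs}\label{sec:infinite}

\noindent In this section we prove Theorem~\ref{main:infinite}, which will also serve as a model for the proof of Theorem~\ref{main:finite}. It is the special case of the following theorem in which all edges are odd.

\begin{theorem}\label{thm:signedinfinite}
Every infinitely edge-connected signed graph has a balanced infinitely edge-connected spanning subgraph.
\end{theorem}

We shall colour finitely many vertices at a time. The next lemma says that in a barren graph the colours chosen so far never prevent a new connection.

\begin{lemma}\label{lem:ear}
Let $G$ be infinitely edge-connected and $\aleph_0$-barren. Let $S\subseteq V$ be finite, let $\eta\colon S\to\Z_2$, and let $\emptyset\ne A\subsetneq S$. Then there is a path from $A$ to $S\setminus A$, without inner vertices in $S$, all whose edges are satisfied by some colouring that extends~$\eta$.
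\end{lemma}

\begin{proof}
After switching we may assume that $\eta=0$, so we are looking for an even path. Obtain $H$ from $G$ by identifying $A$ to a vertex $a$ and $S\setminus A$ to a vertex $a'$, and adding a new odd edge $g=aa'$. Suppose that $H-g$ has no even $a$--$a'$ path.

Let $H'$ be the block of $H$ that contains~$g$. Like $H$, it is infinitely edge-connected. No odd cycle of $H'$ contains $g$, by our assumption. If $H'-g$ contained an odd cycle, then two disjoint paths from $\{a,a'\}$ to this cycle would give rise to $a$--$a'$ paths of both parities in $H-g$. So $H'$ is balanced.

The edges of $H'-g$ and their ends thus form a balanced subgraph of $G$ with infinitely many edges. In this subgraph, infinitely many edges leave every non-empty vertex set that avoids~$S$. This contradicts Lemma~\ref{lem:splitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signedinfinite}]
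By Lemma~\ref{lem:reduction} it suffices to derive a contradiction from a non-trivial countable signed graph $G$ that is infinitely edge-connected and $\aleph_0$-barren. We construct finite sets $S_0\subseteq S_1\subseteq\cdots$ with union $V$, a colouring, and disjoint sets $P_n\subseteq E[S_n]$ of satisfied edges, all finite, such that every graph $(S_n,P_n)$ is connected. Then $\bigcup_n P_n$ is balanced, and every non-empty cut meets all but finitely many~$P_n$. This is the desired contradiction.

In step $n$, let $S$ consist of the vertices coloured so far and the next vertex in an enumeration of $V$, which we colour arbitrarily if it has no colour yet. Let $P=\emptyset$. As long as $(S,P)$ is disconnected, let $A$ be the vertex set of one of its components and apply Lemma~\ref{lem:ear} in $G-\bigcup_{i<n}P_i$. Add the resulting path to $(S,P)$, and colour its inner vertices so that its edges are satisfied. This reduces the number of components, so after finitely many rounds we obtain $(S_n,P_n)$.
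\end{proof}

\section{Graphs of large finite edge-connectivity}\label{sec:finite}

\noindent We now turn to Theorem~\ref{main:finite}, which again we prove for signed graphs:

\begin{theorem}\label{thm:signedfinite}
For every integer $k\ge1$, every $2^{10}k^4$-edge-connected signed graph has a balanced $k$-edge-connected spanning subgraph.
\end{theorem}

There are now two kinds of cuts to look after. The finite ones alone can be handled by compactness, but this is not enough:

\begin{example}
Colour the grid $\Z\times\Z$ like a chessboard, and then exchange the colours in the right half. The unsatisfied edges are those between the two halves, one in each row. A finite cut has an even number of horizontal edges in each row, so at least half of its edges are satisfied. Yet the satisfied edges form a disconnected graph.
\end{example}

The method of Section~\ref{sec:infinite} has the opposite weakness. It connects across infinite cuts, but the colouring of a new path may leave many of its chords unsatisfied, and these can make up almost all of a finite cut. So we have to find new paths while keeping enough satisfied edges in all finite cuts. In Section~\ref{sec:reserve} we set aside edges for the finite cuts. In Section~\ref{sec:heights} we introduce heights. Section~\ref{sec:lowest} contains the argument with the lowest cut, and in Section~\ref{sec:deduce} we deduce the theorem.

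For $k=1$ any spanning tree will do. So let $k\ge2$, and put
\[d:=2k-2,\qquad K:=2k+1,\qquad L:=8d^2K,\qquad f:=8dL.\]
Then $f=512(k-1)^3(2k+1)\le 2^{10}k^4$. For the rest of the paper, \emph{$G=(V,E)$ is a non-trivial countable signed graph that is $f$-edge-connected and $k$-barren.} By Lemma~\ref{lem:reduction}, our task is to show that no such graph exists. By Lemma~\ref{lem:sparse}, the set $E[S]$ is finite whenever $S$ is finite. We abbreviate
\[G_S:=G-E[S].\]

\subsection{Reserving edges in the finite cuts}\label{sec:reserve}

We use two classical theorems.

\begin{theorem}[Nash-Williams~\cite{NashWilliams}, Tutte~\cite{Tutte}]\label{thm:packing}
Every finite $2n$-edge-connected graph has $n$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:intersection}
If two matroids on a finite set $J$ have rank functions $r_1$ and $r_2$, then the largest size of a common independent set is $\min_{I\subseteq J}\big(r_1(I)+r_2(J\setminus I)\big)$.
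\end{theorem}

The following lemma will be applied twice, to different matroids. A matroid is \emph{finitary} if a set is independent as soon as all its finite subsets are.

\begin{lemma}\label{lem:rounding}
Let $H$ be a graph, let $m,t\ge1$ be integers, and let $M$ be a finitary matroid on a set $E_0\subseteq E(H)$ in which every finite set $I$ has rank at least $|I|/m$. If every non-empty finite cut of $H$ has at least $2mt$ edges in $E_0$, then $M$ has an independent set that contains at least $t$ edges of every non-empty finite cut of~$H$.
\end{lemma}

\begin{proof}
By the compactness of $\{0,1\}^{E_0}$ it suffices to deal with finitely many of the cuts. Let $F$ be their union. Contract the components of $H-F$ and discard isolated vertices, to obtain a finite graph $H^*$ with edge set~$F$. The given cuts are cuts of $H^*$, and every cut of $H^*$ is a finite cut of~$H$.

Put $J:=F\cap E_0$. Every non-empty cut of $H^*$ has at least $2mt$ edges in~$J$. By Theorem~\ref{thm:packing}, applied in each component, $J$ contains $mt$ disjoint maximal forests of~$H^*$. Let $\rho$ be their common size.

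The subsets of $J$ that are unions of $t$ forests of $H^*$ form a matroid $M'$, the $t$-fold union of the cycle matroid. It has rank $t\rho$, and it has $m$ disjoint bases. Given $I\subseteq J$, one of these bases has at most $|I|/m$ elements in~$I$. Therefore
\[r_M(I)+r_{M'}(J\setminus I)\ge |I|/m+\big(t\rho-|I|/m\big)=t\rho.\]
By Theorem~\ref{thm:intersection}, some base of $M'$ is independent in~$M$. This base is a disjoint union of $t$ maximal forests of $H^*$, each of which meets every non-empty cut of~$H^*$.
\end{proof}

We want to apply this lemma outside the finite set of vertices that we have already dealt with. Call a non-empty finite set $S\subseteq V$ \emph{closed} if
\begin{enumerate}[label={\normalfont (C\arabic*)}]
\item\label{C1} every finite set $I\subseteq E(G_S)$ has rank at least $|I|/(2d)$ in the cycle matroid of the graph $G/S$ obtained by identifying $S$ to one vertex; and
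\item\label{C2} every non-empty cut of $G_S$ has at least $L$ edges.
\end{enumerate}
Singletons are closed, by Lemma~\ref{lem:sparse} and since $f\ge L$. To find larger closed sets we minimise a potential, a device familiar from Hrushovski's predimension arguments~\cite{Hrushovski}.

\begin{lemma}\label{lem:closure}
Every non-empty finite vertex set is contained in a closed set.
\end{lemma}

\begin{proof}
For finite $S$ let $c(S)$ be the number of components of $G_S$. This number is finite, and it does not decrease when $S$ grows. Put $\beta:=f/2=4dL$ and
\[\varphi(S):=2d|S|-|E[S]|-\beta c(S).\]
If $c(S)\ge2$, then at least $f$ edges of $E[S]$ leave each component of $G_S$, so $fc(S)\le2|E[S]|$. In any case we have $\beta c(S)\le|E[S]|+\beta$. As $|E[S]|\le d|S|$ by Lemma~\ref{lem:sparse}, it follows that $\varphi(S)\ge-\beta$.

Since $\varphi$ takes integer values, some finite superset $S$ of the given set minimises~$\varphi$ among all such supersets. For every finite $U\subseteq V\setminus S$ we then have
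\begin{equation}\label{eq:min}
\big(|E[S\cup U]|-|E[S]|\big)+\beta\big(c(S\cup U)-c(S)\big)\le 2d|U|,
\end{equation}
and both summands on the left are non-negative.

For \ref{C1}, consider the components of the subgraph of $G/S$ formed by~$I$. A component that consists of the vertex $S$ and a set $U$ of other vertices has rank $|U|$, and by~\eqref{eq:min} it has at most $2d|U|$ edges. Any other component has at most $d$ times as many edges as its rank, by Lemma~\ref{lem:sparse}.

For \ref{C2}, suppose that $G_S$ has a non-empty cut with fewer than $L$ edges. Let $U$ be the set of ends of these edges outside~$S$. Then $|U|<2L$ and $c(S\cup U)>c(S)$. Now~\eqref{eq:min} gives $\beta\le 2d|U|<4dL$, a contradiction.
\end{proof}

A \emph{stage} is a pair $(S,P)$ of a closed set $S$ and a balanced set $P\subseteq E[S]$. A stage $(S',P')$ \emph{extends} $(S,P)$ if $S\subseteq S'$ and $P\subseteq P'$, and every non-empty cut of $G_S$ that is contained in $E[S']$ has at least $k$ edges in~$P'$.

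Every stage extends itself. Extension is also transitive. To see this, let $(S'',P'')$ extend $(S',P')$, let $(S',P')$ extend $(S,P)$, and let $C\subseteq E[S'']$ be a non-empty cut of~$G_S$. Then $C\setminus E[S']$ is a cut of $G_{S'}$. If it is non-empty, it has $k$ edges in~$P''$. If it is empty, then $C$ has $k$ edges in~$P'$.

Call a colouring \emph{admissible} for $(S,P)$ if it satisfies all of $P$ and at least $k$ edges of every non-empty finite cut of~$G_S$.

\begin{lemma}\label{lem:extension}
Let $(S,P)$ be a stage.
\begin{enumerate}
\item There is a set $T_0\subseteq E(G_S)$ such that $P\cup T_0$ is balanced and $T_0$ contains at least $2dK$ edges of every non-empty finite cut of~$G_S$. In particular, there is an admissible colouring.
\item For every admissible colouring $\tau$ and every finite $U\subseteq V$ there is an extension $(S',P')$ of $(S,P)$ such that $U\subseteq S'$ and $P'$ consists of all the edges in $E[S']$ that $\tau$ satisfies.
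\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:rounding} to $G_S$ and the cycle matroid of $G/S$, with $m=2d$ and $t=2dK$. Since $2mt=L$, its assumptions are \ref{C1} and~\ref{C2}. The resulting set $T_0$ is a forest in~$G/S$. Hence every cycle in $P\cup T_0$ lies in $P$, and so it is even.

(ii) Take any closed set $S'\supseteq S\cup U$, using Lemma~\ref{lem:closure}. Since $E[S']$ is finite, so is every cut of $G_S$ that it contains.
\end{proof}

\subsection{Heights and anchored sets}\label{sec:heights}

As $G$ is barren, every balanced set of edges can be taken apart along small cuts. The time at which an edge is removed will be its height. The point of the next lemma is that every edge that has a height lies in a cut none of whose edges is higher.

\begin{lemma}\label{lem:heights}
Let $B\subseteq E$ be balanced and let $R\subseteq V$ be finite and non-empty. Then there are an ordinal $\lambda$ and disjoint sets $C_\alpha\subseteq B$, for $\alpha<\lambda$, with the following properties.
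\begin{enumerate}
\item Each $C_\alpha$ has at most $d$ edges, and all but finitely many edges of $B$ lie in some~$C_\alpha$.
\item Let $T\subseteq B$ meet each $C_\alpha$ in at most one edge, and let $e\in C_\gamma$. Then some set $Z\subseteq V\setminus R$ is connected in $B$, contains an end of $e$, and satisfies
\[\delta_B(Z)\subseteq\bigcup_{\alpha\le\gamma}C_\alpha\qquad\text{and}\qquad \delta_B(Z)\cap T\subseteq C_\gamma.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Recursively let $B_\alpha:=B\setminus\bigcup_{\xi<\alpha}C_\xi$. If there is a set $Y\subseteq V\setminus R$ with $1\le|\delta_{B_\alpha}(Y)|\le d$, choose one and put $C_\alpha:=\delta_{B_\alpha}(Y)$. Otherwise stop and put $\lambda:=\alpha$.

(i) Let $H$ be the subgraph formed by the edges in $B_\lambda$ and their ends. For every non-empty $Y\subseteq V(H)\setminus R$, the cut $\delta_H(Y)$ is empty or has at least $2k-1$ edges. If it were empty, then $Y$ would contain a component of $H$. This component would be non-trivial, balanced and $k$-edge-connected, which is impossible. So $B_\lambda$ is finite by Lemma~\ref{lem:splitting}.

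(ii) Put $J:=B_{\gamma+1}\cup(T\setminus C_\gamma)$. We claim that the ends of $e$ lie in distinct components of~$J/R$. Otherwise $(J+e)/R$ has a cycle through~$e$; note that $e$ has an end outside~$R$. Let $\alpha\le\gamma$ be least such that $C_\alpha$ meets this cycle. The cycle lies in $B_\alpha/R$, and $C_\alpha$ is a cut of that graph. So the cycle has at least two edges in~$C_\alpha$. But $J+e$ has at most one edge in $C_\alpha$, a contradiction.

Hence some end of $e$ lies in a component of $J$ that avoids~$R$. Let $Z$ be the vertex set of that component. Then $\delta_B(Z)\subseteq B\setminus J$, which gives both inclusions.
\end{proof}

Given $B$ and $R$, call a set $W\subseteq V$ \emph{anchored} if every vertex of $G$ is joined to $R$ by a path in $B\setminus\delta_B(W)$. A connected set that contains an end of an edge of $\delta_B(W)$ can be enlarged so that it may be placed on either side:

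\begin{lemma}\label{lem:move}
Let $W$ be anchored. Let $Z\subseteq V\setminus R$ be connected in $B$ and contain an end of an edge $e\in\delta_B(W)$. Then there are anchored sets $W_1\ne W_2$ such that, for $i=1,2$,
\[W_i\cap R=W\cap R,\qquad \delta_B(W_i)\subseteq\delta_B(W)\cup\delta_B(Z),\qquad \delta_B(W_1\sd W_2)\subseteq\delta_B(Z).\]
\end{lemma}

\begin{proof}
All paths and neighbours in this proof are taken in~$B$. Define three disjoint vertex sets:
\begin{itemize}
\item[--] $Z'$ consists of $Z$ and all the vertices that $Z$ separates from $R$;
\item[--] $Y$ consists of the vertices joined to $R\setminus W$ by a path avoiding $W\cup Z$;
\item[--] $W_1$ consists of the vertices joined to $R\cap W$ by a path avoiding $Y\cup Z$.
\end{itemize}
Put $W_2:=W_1\cup Z'$. As $R\cap W\subseteq W_1$ and $R\setminus W\subseteq Y$, we have $W_i\cap R=W\cap R$. Since every vertex is joined to $R$, the set $Z'=W_1\sd W_2$ is connected. Moreover, $\delta_B(Z')\subseteq\delta_B(Z)$.

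Let us show that $W_1$ and $W_2$ are anchored. Every vertex of $W_1$ is joined to $R$ within~$W_1$. A vertex $v\notin W_2$ is joined to $R$ by a path that avoids $Z$, and hence avoids~$Z'$. This path meets $Y$, since $v\notin W_1$. For the same reason it does not meet $W_1$ before it first meets~$Y$. So $v$ is joined to $R$ within $V\setminus W_2$.

It remains to see that $Z$ has neighbours in both $W_1$ and~$Y$, for then $Z'$ can be added to either side. As $W$ is anchored, there is a path within $W$ from $R$ to the end of $e$ in~$W$. Extended by $e$, this path meets~$Z$, and the vertex preceding its first vertex in $Z$ lies in~$W_1$. The same argument in $V\setminus W$ yields a neighbour of $Z$ in~$Y$.

Finally, an edge of $\delta_B(W_i)$ that is not in $\delta_B(Z')$ joins some $x\in W_1$ to some $y\notin W_2$. Then $y\in Y$, since otherwise $y$ would lie in~$W_1$. And $x\in W$, since otherwise $x$ would lie in~$Y$. So this edge belongs to $\delta_B(W)$.
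\end{proof}

\subsection{Choosing a lowest cut}\label{sec:lowest}

We are ready for the counterpart of Lemma~\ref{lem:ear}. Given a vertex set $A$ and an edge set $P$, the \emph{$P$-classes} of $A$ are the non-empty intersections of $A$ with the components of $(V,P\setminus E[A])$.

\begin{lemma}\label{lem:key}
Let $(S,P)$ be a stage that extends a stage $(A,P_A)$. If two $P$-classes of $A$ lie in the same component of $G_A$, then $(S,P)$ has an extension $(S',P')$ such that $A$ has fewer $P'$-classes than $P$-classes.
\end{lemma}

\begin{proof}
We work in the graph
\[\Gamma:=\big(V,\,(P\setminus E[A])\cup E(G_S)\big)\subseteq G_A.\]
Every non-empty cut of $G_A$ contains an edge of $\Gamma$: if it has no edge in $G_S$, then it lies in $E[S]$ and so meets~$P$. Hence the components of $\Gamma$ and of $G_A$ have the same vertex sets. Each of them meets $A$, because $G$ is connected.

By Lemma~\ref{lem:extension}~(ii) it suffices to find a colouring that is admissible for $(S,P)$ and satisfies a path in $\Gamma$ between two distinct $P$-classes. Suppose for a contradiction that
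\begin{equation}\tag{$*$}\label{eq:star}
\text{there is no such colouring.}
\end{equation}

\smallskip
\emph{Step 1: an infinite cut without satisfied edges.}
Take $T_0$ from Lemma~\ref{lem:extension}~(i), and extend $P\cup T_0$ to a maximal balanced subset $B_0$ of $P\cup E(G_S)$. Let $\sigma$ be a colouring that satisfies~$B_0$; it is admissible. By the maximality of $B_0$, the edges of $\Gamma$ satisfied by $\sigma$ are precisely those of $\Gamma_0:=(V,B_0\setminus E[A])$.

Every component of $\Gamma_0$ meets~$A$. Indeed, a component avoiding $A$ would be a component of $B_0$ that is left by an edge of $\Gamma$, and we could add this edge to $B_0$ without creating a cycle. By~\eqref{eq:star}, then, every component of $\Gamma_0$ contains exactly one $P$-class.

Two $P$-classes lie in the same component of $\Gamma$. So $\Gamma_0$ has a component whose vertex set $X$ has $\delta_\Gamma(X)\neq\emptyset$. No edge in $\delta_\Gamma(X)$ is satisfied by~$\sigma$. Hence $\delta_\Gamma(X)$ avoids $P$, and thus it is a cut of~$G_S$. As it also avoids $T_0$, it is infinite.

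\smallskip
\emph{Step 2: safe sets.}
Put $\sigma':=\sigma+\one_X$. The edges of $\Gamma$ satisfied by $\sigma'$ form the balanced set
\[B:=E(\Gamma_0)\cup\delta_\Gamma(X)\supseteq T_0.\]
Choose a finite set $R\supseteq S$ such that every vertex of $R$ is joined to $A$ by a path in $\Gamma_0[R]$. Let the sets $C_\alpha$ be given by Lemma~\ref{lem:heights} for $B$ and~$R$.

The subsets of $T_0$ that meet each $C_\alpha$ in at most one edge form a finitary matroid in which every finite set $I$ has rank at least $|I|/d$. Apply Lemma~\ref{lem:rounding} to $G_S$ and this matroid, with $m=d$ and $t=K$. We obtain a set $T\subseteq T_0$ that meets each $C_\alpha$ in at most one edge and is such that
\begin{equation}\label{eq:T}
\text{every non-empty finite cut of $G_S$ has at least $2k+1$ edges in $T$.}
\end{equation}

Call a set $W\subseteq V$ \emph{safe} if
\begin{enumerate}[label={\normalfont (S\arabic*)}]
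\item\label{S1} $W$ is anchored with respect to $B$ and $R$, and $W\cap R=X\cap R$;
\item\label{S2} $\delta_\Gamma(W)$ is infinite, but $D_W:=T\cap\delta_\Gamma(W)$ is finite; and
\item\label{S3} every non-empty finite cut of $G_S$ has at least $k$ edges in $T\setminus D_W$.
\end{enumerate}
The set $X$ is safe, with $D_X=\emptyset$. We claim that
\begin{equation}\label{eq:inB}
\delta_\Gamma(W)\subseteq B\quad\text{for every safe set }W.
\end{equation}

To see this, consider $\tau:=\sigma'+\one_W$. It agrees with $\sigma$ on $R$, so it satisfies $P$ and the edges of $\Gamma_0[R]$. It also satisfies $B\setminus\delta_\Gamma(W)$, which includes $T\setminus D_W$. So $\tau$ is admissible by~\ref{S3}.

If some edge $e\in\delta_\Gamma(W)$ is not in $B$, then $\tau$ satisfies $e$ too. By~\ref{S1}, paths in $B\setminus\delta_\Gamma(W)$ join one end of $e$ to $R\cap X$ and the other to $R\setminus X$. These can be continued in $\Gamma_0[R]$ to $A\cap X$ and to $A\setminus X$, respectively. So $\tau$ satisfies a path in $\Gamma$ between distinct $P$-classes, contrary to~\eqref{eq:star}. This proves~\eqref{eq:inB}.

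\smallskip
\emph{Step 3: a lowest safe set.}
The \emph{height} of a safe set $W$ is the least ordinal $h$ such that $\delta_\Gamma(W)$ has infinitely many edges in $\bigcup_{\alpha<h}C_\alpha$. It exists by \ref{S2}, \eqref{eq:inB} and Lemma~\ref{lem:heights}~(i). Let $W$ be a safe set of least height~$h$.

Call a non-empty finite cut of $G_S$ \emph{critical} if it has exactly $k$ edges in $T\setminus D_W$. If two critical cuts have the same intersection with $D_W$, then their symmetric difference is a finite cut with at most $2k$ edges in $T$, so they are equal by~\eqref{eq:T}. As $D_W$ is finite, there are only finitely many critical cuts.

The sets $C_\alpha$ are finite, so infinitely many of those with $\alpha<h$ meet $\delta_\Gamma(W)$. They are also disjoint. Hence we can choose $\gamma<h$ so that $C_\gamma$ contains an edge $e\in\delta_\Gamma(W)$ and avoids all critical cuts. Let $Z$ be given by Lemma~\ref{lem:heights}~(ii) for $T$ and $e$, and let $W_1$ and $W_2$ be given by Lemma~\ref{lem:move} for $W$ and~$Z$.

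Both $W_i$ satisfy~\ref{S1}. Since $T\subseteq B$, we have
\[T\cap\delta_\Gamma(W_i)\subseteq D_W\cup\big(T\cap\delta_B(Z)\big)\subseteq D_W\cup(T\cap C_\gamma).\]
So $T\cap\delta_\Gamma(W_i)$ is finite. It has at most one edge outside $D_W$, and such an edge lies in no critical cut. Therefore both $W_i$ satisfy~\ref{S3}.

Now consider $Z':=W_1\sd W_2$. This set is non-empty and avoids $R\supseteq S$, and every vertex is joined to $R$ in~$B$. Hence $\delta_\Gamma(Z')$ is a non-empty cut of~$G_S$. Since $\delta_B(Z')\subseteq\delta_B(Z)$, it has at most one edge in~$T$. By~\eqref{eq:T} it is infinite. As
\[\delta_\Gamma(Z')=\delta_\Gamma(W_1)\sd\delta_\Gamma(W_2),\]
there is an $i$ for which $\delta_\Gamma(W_i)$ contains infinitely many edges of $\delta_\Gamma(Z')$.

This set $W_i$ is safe. By~\eqref{eq:inB} those infinitely many edges lie in $B$, and hence in
\[\delta_B(Z')\subseteq\delta_B(Z)\subseteq\bigcup_{\alpha\le\gamma}C_\alpha.\]
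Only finitely many of them lie in~$C_\gamma$. So $W_i$ has height at most $\gamma<h$, which contradicts the choice of~$W$.
\end{proof}

\subsection{Deducing the main theorem}\label{sec:deduce}

It remains to apply Lemma~\ref{lem:key} repeatedly. A \emph{bond} of $G$ is a cut whose two sides are non-empty and connected. Every non-empty cut of a connected graph contains a bond.

\begin{proof}[Proof of Theorem~\ref{thm:signedfinite}]
We have to derive a contradiction from the existence of~$G$. Let $v_0,v_1,\ldots$ enumerate $V$. We construct stages $(S_n,P_n)$ with $v_n\in S_n$, each extending the previous one, such that
\begin{equation}\label{eq:layers}
\parbox{0.8\textwidth}{any two vertices of $S_n$ that lie in the same component of $G_{S_n}$ are joined by a path in $P_{n+1}\setminus E[S_n]$.}
\end{equation}
Start with $(S_0,P_0):=(\{v_0\},\emptyset)$. Given $(S_n,P_n)$, use Lemma~\ref{lem:extension} to find an extension that contains $v_{n+1}$. Then apply Lemma~\ref{lem:key} with $A=S_n$ for as long as its assumption holds. The number of classes of $S_n$ drops each time, so after finitely many applications we arrive at a stage $(S_{n+1},P_{n+1})$ satisfying~\eqref{eq:layers}.

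The set $P:=\bigcup_nP_n$ is balanced. We show that it has at least $k$ edges in every bond $C=\delta_G(X)$ of~$G$.

If $C$ is finite, then it lies in some $E[S_n]$. It is a non-empty cut of $G=G_{S_0}$, and $(S_n,P_n)$ extends $(S_0,P_0)$. So $C$ has at least $k$ edges in~$P_n$.

Now let $C$ be infinite, and suppose that $C\cap P$ is finite. Choose $n$ so that $C\cap P\subseteq E[S_n]$ and $S_n$ meets both $X$ and $V\setminus X$. Pick an edge $xy\in C\setminus E[S_n]$ with $x\in X$. Since $G[X]$ is connected, it contains a path from $x$ to $S_n$ that meets $S_n$ only in its last vertex~$x'$. Similarly, $G-X$ contains a path from $y$ to $S_n$ that meets $S_n$ only in its last vertex~$y'$. These paths and the edge $xy$ join $x'$ to $y'$ in~$G_{S_n}$. By~\eqref{eq:layers}, some path in $P\setminus E[S_n]$ joins $x'$ to~$y'$. This path has an edge in $C$, contrary to the choice of~$n$.

Thus $(V,P)$ is a balanced $k$-edge-connected subgraph of the $k$-barren graph $G$, and it is non-trivial. This contradiction completes the proof.
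\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:finite}]
Declare every edge odd and apply Theorem~\ref{thm:signedfinite}.
\end{proof}

\end{document}
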